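\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Ga{\mathbb{G}_\mathrm{a}}
\newcommand\kbar{{\overline{k}}}
\newcommand\OO{\mathcal{O}}
\newcommand\EE{\mathcal{E}}
\newcommand\NN{\mathcal{N}}
\newcommand\lie{\mathfrak{g}}
\newcommand\xx{\mathbf{x}}
\newcommand\yy{\mathbf{y}}
\newcommand\zz{\mathbf{z}}
\newcommand\bA{\mathbf{A}}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Del Pezzo varieties that are equivariant compactifications]{Del Pezzo varieties of arbitrary dimension that are equivariant compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
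We classify the del Pezzo varieties of all dimensions and degrees that are equivariant compactifications of $\Ga^n$, over any field of characteristic different from $2$ and $3$. Their singularities are not restricted, and they need not be normal. We also exhibit a quartic del Pezzo fivefold that contains $\mathbb{A}^5$ over $\QQ$ and is such a compactification over $\QQ(\sqrt{-1})$, but not over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

Manin's conjecture \cite{FMT} describes the growth of the number of rational points of bounded height on a Fano variety over a number field. Chambert-Loir and Tschinkel \cite{CLT} proved the expected asymptotic formula for smooth projective \emph{$\Ga^n$-varieties}, that is, varieties with an action of $\Ga^n$ and an open subset equivariantly isomorphic to $\Ga^n$. By equivariant desingularisation, their work also counts points on singular ones. It is therefore useful to know which varieties in a given family have this structure, and over which fields.

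We consider Fujita's generalisation of del Pezzo surfaces \cite{Fuj82,Fuj90}. A \emph{del Pezzo variety} of dimension $n\ge2$ and \emph{degree} $d$ over a field $k$ is a geometrically integral projective Gorenstein variety $X$ with an ample Cartier divisor $H$ such that $H^n=d$ and
\[
-K_X\sim(n-1)H,\qquad h^0(X,H)=n+d-1,\qquad H^i(X,jH)=0
\]
for $0<i<n$ and all $j$. For canonical singularities in characteristic $0$, the first of these three conditions implies the others.

Derenthal and Loughran \cite{DL} found all $\Ga^2$-varieties among del Pezzo surfaces with at most $\mathbf{ADE}$-singularities over fields of characteristic $0$. The connected automorphism groups of the desingularisations of such surfaces are now known in every characteristic \cite{MS}. In higher dimension, the following cases have been treated, all in characteristic $0$ (see also the survey \cite{AZ}).
\begin{itemize}
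\item Smooth complex del Pezzo varieties are covered by the work of Hassett and Tschinkel \cite{HT}, Huang and Montero \cite{HM}, and Fu and Montero \cite{FM}.
\item Bazhov \cite{Baz} dealt with cubic hypersurfaces over algebraically closed fields.
\item Dubouloz, Kishimoto and Montero \cite{DKM} dealt with smooth quintics and with terminal quintic threefolds, including their forms.
\end{itemize}

Our aim is to settle the question for all dimensions, degrees and singularities. For polynomials $f_1,\dots,f_c$ in variables $u_1,\dots,u_m$, we write
\[
X(f_1,\dots,f_c)\subset\PP^{m+c}
\]
for the closure of the graph $\{(1:u_1:\dots:u_m:f_1:\dots:f_c)\}$. We call this variety \emph{quadratic} if the $f_i$ are linearly independent quadratic forms. Below, $t,y,z$ are single variables, $\xx$ and $\yy$ are tuples of variables of the same positive length, and $\zz$ is a possibly empty tuple. The vertex of a cone is allowed to be empty in the following statement.

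\begin{theorem*}
Let $k$ be a field of characteristic $p\ge0$, with $p\ne2,3$. A del Pezzo variety $X$ of dimension $n$ and degree $d$ over $k$ is a $\Ga^n$-variety over $k$ if and only if $d\ge3$ and $X\subset\PP^{n+d-2}$ is projectively equivalent over $k$ to a cone over one of the following:
\begin{itemize}
\item[(a)] a quadratic variety, where $4\le d\le8$;
\item[(b)] a cubic $X\bigl(\xx\cdot\yy+q(\zz)+c(\xx)\bigr)$;
\item[(c)] one of the quartics
\begin{gather*}
X\bigl(g(\xx),\ \xx\cdot\yy+q(\zz)+tg(\xx)+\beta t^2\bigr),\\
X\bigl(t^2,\ ty+q(\zz)+t^4\bigr),\qquad X\bigl(t^2,\ q(\zz)+t^3\bigr);
\end{gather*}
\item[(d)] the blow-up of $\PP^2$ in an \'etale subscheme of length $0$, $1$ or $2$, or the Weil restriction $R_{K/k}\PP^1$ for an \'etale $k$-algebra $K$ of degree $2$ or $3$;
\item[(e)] a variety in Table~\ref{tab:singular}.
\end{itemize}
Here $g$ and $q$ are non-degenerate quadratic forms, $c$ is a non-zero cubic form, and $\beta\in k$.

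Over $\kbar$, the quadratic del Pezzo varieties of degree $d\ge5$ are the cones over the sixteen varieties in Table~\ref{tab:quadratic}.
\end{theorem*}

\begin{table}[ht]
\centering
\begin{tabular}{|r||c|c|l|l|}
\hline
 & degree $d$ & dim. & $f_1,\dots,f_{d-2}$ & singularities\\
\hline\hline
1 & 5 & 2 & $t^2,\ ty,\ y^2+t^2y$ & $\bA_3$\\
2 & 5 & 2 & $t^2,\ ty,\ y^2+t^3$ & $\bA_4$\\
3 & 5 & 3 & $t^2,\ ty,\ yz+t^3$ & a line of $\bA_1$\\
\hline
4 & 6 & 2 & $t^2,\ ty,\ y^2,\ c(t,y)$ & $\bA_1$, $2\bA_1$, $\bA_2+\bA_1$\\
5 & 6 & 3 & $t^2,\ ty,\ y^2,\ tz+y^3$ & a line of $\bA_1$\\
6 & 6 & 2 & $t^2,\ t^3,\ ty,\ y^2+\beta t^4$ & $\bA_2$\\
7 & 6 & 3 & $t^2,\ t^3,\ ty,\ y^2+tz$ & a line of $\bA_2$\\
8 & 6 & 3 & $t^2,\ ty,\ t^2y,\ yz$ & a line of $\bA_1$\\
\hline
9 & 7, 8 & 2 & $t^2,\dots,t^{d-4},\ ty,\ t^2y,\ y^2$ & $\bA_1$\\
\hline
10 & $\ge5$ & 3 & $t^2,\dots,t^{d-2},\ t^2y+tz$ & not normal\\
11 & $\ge5$, $p\nmid d-1$ & 2 & $t^2,\dots,t^{d-2},\ tz+t^d$ & not normal\\
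12 & $p\mid d$ & 1 & $t^2,\dots,t^{d-2},\ t^d+\beta t^{d-1}$ & a cusp\\
\hline
\end{tabular}
\smallskip
\caption{The varieties $X(f_1,\dots,f_{d-2})$ in (e). In row 6, $\beta\ne0$. For $p=0$, row 11 occurs for all $d\ge5$ and row 12 does not occur.}
\label{tab:singular}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|l|}
\hline
$d$ & dim. & variety, or $f_1,\dots,f_{d-2}$ & zero scheme of the $f_i$\\
\hline\hline
5 & 6, 5, 4 & smooth linear section of $\Gr(2,5)$ & smooth cubic scroll\\
 & 5 & $ty_1,\ ty_2,\ y_1z_1+y_2z_2$ & plane and quadric\\
 & 4 & $ty_1,\ ty_2,\ y_1z+y_2^2$ & line and conic\\
 & 4 & $ty_1,\ ty_2,\ y_1z$ & three lines\\
 & 4 & $t^2,\ ty,\ yz_1+tz_2$ & line and double line\\
 & 3 & $ty_1,\ ty_2,\ y_1y_2$ & three points\\
 & 3 & $t^2,\ ty,\ yz$ & point and double point\\
 & 3 & $t^2,\ ty,\ y^2+tz$ & triple point\\
\hline
6 & 4 & $\PP^2\times\PP^2$ & two skew lines\\
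 & 4 & $t^2,\ ty,\ y^2,\ tz_1+yz_2$ & double line\\
 & 3 & $t^2,\ ty_1,\ ty_2,\ y_1y_2$ & two points\\
 & 3 & $t^2,\ ty,\ y^2,\ tz$ & double point\\
\hline
7 & 3 & $\Bl_1\PP^3$ & point\\
\hline
8 & 3 & $\PP^3$ & empty\\
\hline
\end{tabular}
\smallskip
\caption{Quadratic del Pezzo varieties of degree $\ge5$ over $\kbar$, up to forming cones.}
\label{tab:quadratic}
\end{table}

For surfaces with at most $\mathbf{ADE}$-singularities and $p=0$, this is the list of \cite{DL}; the quartic surface of type $\mathbf{D}_5$ is $X(t^2,z^2+t^3)$. The normal form (b) is Bazhov's, and only the generality of the field is new there. Quadratic varieties are the Euler-symmetric varieties of rank two of Fu and Hwang \cite{FH}. In degree $4$, any two coprime quadratic forms give a del Pezzo variety.

Section~\ref{sec:preliminary} reduces the problem to one about spaces of polynomials, and Section~\ref{sec:strategy} describes how we analyse these by projecting from a fixed point. The theorem is proved in Section~\ref{sec:proof}. In Section~\ref{sec:example}, we show that a smooth rational point is not enough to descend the existence of a $\Ga^n$-structure from $\kbar$ to $k$, in contrast to the surfaces of \cite{DL}. We do not obtain a classification in characteristics $2$ and $3$; the same section shows that the theorem is false there.

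\section{Preliminaries}\label{sec:preliminary}

Let $k$ be as in the theorem, and put $G=\Ga^n$, with neutral element $e$ and Lie algebra $\lie$. We often use that a projective $G$-variety with a $k$-point has a fixed $k$-point, and that a non-zero $G$-module has a non-zero fixed vector. A form and its polarisation are denoted by the same letter, so that $q(u)=q(u,u)$. The derivative in the direction $v$ is $\partial_v$.

We need the following results of Fujita (\cite{Fuj82}; see also \cite[\S\S3, 6]{Fuj90} and \cite[\S6]{BS}). On a del Pezzo variety, the base locus of $|H|$ is finite, and it is empty for $d\ge2$. For $d\ge3$, the system $|H|$ embeds $X$ as an arithmetically Gorenstein subvariety of $\PP^{n+d-2}$, whose ideal is generated by quadrics if $d\ge4$. Conversely, a non-degenerate arithmetically Cohen--Macaulay variety of dimension $n\ge2$ and degree $d$ in $\PP^{n+d-2}$ is a del Pezzo variety. We put $V=H^0(X,H)$.

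\begin{lemma}\label{lem:degree}
If a del Pezzo variety $X$ is a $\Ga^n$-variety, then $G$ acts linearly on $V$, compatibly with its action on $X$, and $d\ge3$.
\end{lemma}

\begin{proof}
As $H^1(X,\OO_X)=0$, the Picard scheme is \'etale, so $G$ preserves the class of $H$ and acts on $|H|$. It fixes the divisor of some $x_0\in V$. Requiring that $x_0$ be fixed lifts the action to $V$.

We may now assume $k=\kbar$. If $d=2$, then $|H|$ defines an equivariant double cover of $\PP^n$. On the open orbit, this is the quotient by a subgroup scheme of order $2$, which does not exist since $p\ne2$.

If $d=1$, the base scheme of $|H|$ is a reduced point $b$, which is fixed. The members of $|H|$ through $e$ intersect in a Cohen--Macaulay curve $C$ with $H\cdot C=1$. It is integral, it is smooth at $b$, and $\omega_C$ is trivial. The open subscheme $C\cap G$ is the stabiliser of the image of $e$ in $\PP^{n-1}$, so it is isomorphic to $\Ga$. Its complement in $C$ is a single point, which must be $b$. Thus $C\cong\PP^1$, a contradiction.
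\end{proof}

From now on $d\ge3$, we regard $V$ as the space of linear forms on $\PP^{n+d-2}$, and all actions are linear. As bases of cones, we also admit $n=1$, that is, geometrically integral linearly normal curves of arithmetic genus one.

The next lemma is a version of the correspondence in \cite[\S2]{HT}.

\begin{lemma}\label{lem:polynomials}
Let $X$ be a $\Ga^n$-variety. Then $V^G$ is spanned by one element $x_0$, and the open orbit is $\{x_0\ne0\}$. Setting $x_0=1$ identifies $V$ with a translation invariant subspace of $k[G]$ that generates this algebra. Conversely, every finite-dimensional such subspace embeds $G$ in a projective space so that its closure is a $\Ga^n$-variety.
\end{lemma}

\begin{proof}
The quotient of two invariant sections is constant on the open orbit. The affine variety $\{x_0\ne0\}$ contains the open orbit, and equals it because orbits of unipotent groups on affine varieties are closed. The rest is immediate.
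\end{proof}

\begin{lemma}\label{lem:cones}
The variety $X$ is a cone over a variety $X'$ defined over $k$ such that $X'_\kbar$ has empty vertex. With $m=\dim X'$, it is a $\Ga^n$-variety if and only if $X'$ is a $\Ga^m$-variety.
\end{lemma}

\begin{proof}
The ideal of $X$ is generated by quadrics or by one cubic. Since $p\ne2,3$, the vertex is given by the linear conditions $\partial_sF=0$ on $s\in V^*$, where $F$ runs through these generators. So it is defined over $k$ and stable under any linear action. If $X$ is a $\Ga^n$-variety, then $X'$ is an equivariant compactification of the quotient of $G$ by the stabiliser of the image of $e$. A quotient of a vector group is a vector group (see \cite[Appendix~B]{CGP} for $p>0$). Conversely, if $V'\subset k[\Ga^m]$ defines $X'$, then $V'\oplus\langle z_1,\dots,z_{n-m}\rangle$ is translation invariant and defines $X$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
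If $X$ is a $\Ga^n$-variety over $k$ and $X_\kbar$ is quadratic, then $X$ is quadratic over $k$.
\end{lemma}

\begin{proof}
Here $d\ge4$. Translations act transitively on the graph defining the quadratic model, and this graph meets the open orbit of $G$. So we may assume that $e$ is the origin of the model. Let $V^{(j)}\subset V$ consist of the sections vanishing to order at least $j$ at $e$; then $V^{(3)}=0$. Let $I_2$ be the space of quadrics containing $X$. Consider the conditions
\[
\xi I_2\subset I_2,\qquad(\xi-j)V^{(j)}\subset V^{(j+1)}\quad(j=0,1,2)
\]
on an endomorphism $\xi$ of $V$, acting on quadrics as a derivation. They are linear equations over $k$. The grading of the model gives a solution over $\kbar$, so there is one over $k$.

Choose bases $u_0$, $(u_i)$, $(w_j)$ of its eigenspaces for the eigenvalues $0,1,2$. The tangent space at $e$ is $\{w_1=\dots=w_{d-2}=0\}$, so for every $j$ there is a quadric in $I_2$ whose part involving $u_0$ is $u_0w_j$. Since $0,\dots,4$ are distinct in $k$, its component of eigenvalue $2$ lies in $I_2$ and has the form $u_0w_j-q_j(u_1,\dots,u_n)$. Hence $X=X(q_1,\dots,q_{d-2})$.
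\end{proof}

\section{Strategy}\label{sec:strategy}

Let $X$ be a $\Ga^n$-variety with empty vertex. Choose a non-zero fixed vector $s\in V^*$, and let $V'\subset V$ be its kernel. This is a non-zero submodule, so it contains $x_0$. In $k[G]$, we have
\begin{equation}\label{eq:split}
V=V'\oplus kf,\qquad 1\in V',\qquad\lie V\subset V'.
\end{equation}
The space $V'$ defines the projection from $s$. We will choose $s$ so that the image is a projective space ($d=3$), a quadric ($d=4$) or another variety of minimal degree ($d\ge5$ and $X$ singular). This gives coordinates on $G$ in which $V'$ is explicit. They need not be additive, and it remains to find $f$, up to scalars and modulo $V'$.

For this we use that the elements of $\lie$ are commuting derivations of $k[G]$, that they are nilpotent on $V$, and that $\lie$ maps isomorphically to each tangent space of $G$. Given coordinates $u=(u_1,\dots,u_n)$ on $G$ and $v\in k^n$, let $D_v\in\lie$ be the vector field with value $v$ at $u=0$. We expand it as
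\[
D_v(u)=v+v*u+(\text{terms of degree}\ge2\text{ in }u).
\]
The following is Koszul's formula for the Levi-Civita connection, in our setting.

\begin{lemma}\label{lem:koszul}
The bilinear product $*$ is commutative. If $q$ and $\theta_v$ are quadratic forms with $2q(u,v*u)=\theta_v(u)$ for all $u,v$, then
\[
2q(u*v,v')=\theta_u(v,v')+\theta_v(u,v')-\theta_{v'}(u,v).
\]
\end{lemma}

\begin{proof}
The constant term of $[D_v,D_{v'}]=0$ is $v'*v-v*v'$. For the formula, substitute $\theta_v(u,v')=q(u,v*v')+q(v',v*u)$ and its permutations in the right-hand side.
\end{proof}

In degree $d\ge5$ we project from a singular point. This is Fujita's method for studying singular del Pezzo varieties \cite{Fuj85}, and we need an equivariant form of it over $k$. Let $T_j$ be the space of polynomials in $t$ of degree at most $j$, with $T_j=0$ for $j<0$. Put
\[
L=\{\ell\in V'\mid\ell f\in V'\cdot V'\}.
\]

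\begin{lemma}\label{lem:projection}
Suppose that $d\ge5$ and that $s$ represents a singular point $P$ of $X$. Then one of the following holds.
\begin{itemize}
\item[(V)] We have $d=6$, $k[G]=k[t,y,\zz]$, $V'=\langle1,t,y,t^2,ty,y^2,\zz\rangle$ and $f\equiv c(t,y)+\sum z_j\ell_j(t,y)$ modulo $V'$, with a cubic form $c$ and linear forms $\ell_j$.
\item[(S)] We have $k[G]=k[t,y_1,\dots,y_{n-1}]$ and $L=T_{d-4}$. There are integers $\epsilon,a_i\ge0$ with $\epsilon+\sum a_i=2$ such that, for $a=d-4+\epsilon$,
\begin{gather*}
V'=T_a\oplus\bigoplus T_{a_i}y_i,\\
f\in T_{a+\epsilon}+\sum T_{a_i+\epsilon}\,y_i+\sum T_{a_i+a_j+4-d}\,y_iy_j.
\end{gather*}
Every $D\in\lie$ satisfies $Dt\in k$ and $Dy_i\in T_{a-a_i}+\sum_jT_{a_j-a_i}y_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi:X\dashrightarrow Y\subset\PP^{n+d-3}$ be the projection from $P$. As $P$ is not a vertex, $\dim Y=n$, and
\[
d-2\le\deg\pi\cdot\deg Y=d-\operatorname{mult}_PX\le d-2.
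\]
So $\pi$ is birational, $Y$ has minimal degree and $P$ is a double point. A Cohen--Macaulay double point has embedding dimension $n+1$. The quadrics containing $X$ correspond to the relations $\ell f\in V'\cdot V'$, so $L$ is the space of equations of the embedded tangent space at $P$. Thus $L$ is a submodule of dimension $d-3$; in particular $1\in L$. The projectivised tangent cone at $P$ is a $G$-stable divisor $E$ of degree $2$ on $Y$, on which all elements of $L$ vanish.

By \cite{EH}, $Y_\kbar$ is a rational normal scroll (possibly a cone) or a cone over the Veronese surface. In the second case $d=6$, and $Y_\kbar$ is $\PP(1,1,1,2,\dots,2)$, embedded by $\OO(2)$. Then $E$ is the divisor of a section $\sigma$ of $\OO(1)$, and $L_\kbar=\sigma H^0(\OO(1))$ by comparing dimensions. Since $E$ is stable, we may take $x_0=\sigma^2$. Write $L=\langle1,t,y\rangle$ and let $\zz$ be a basis of a complement of $L\cdot L$ in $V'$. Then $Lf\subset V'\cdot V'$ gives (V).

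In the first case $Y_\kbar$ is the birational image of $\PP(\EE)$, where $\EE$ is a globally generated bundle of rank $n$ and degree $d-2$ on $\PP^1$. Let $h$ be the hyperplane class and $F$ a fibre. The strict transform of $E$ has degree $2$ and lies in a hyperplane section, so its class is $h-(d-4)F$ or $2F$. For the first class, comparing dimensions gives
\begin{equation}\label{eq:L}
L_\kbar=\sigma H^0(\PP^1,\OO(d-4))\quad\text{for some }\sigma:\OO(d-4)\to\EE.
\end{equation}
For the second, $L_\kbar$ lies in the product of $H^0(\EE(-2))$ with a binary quadratic form. The inequality $h^0(\EE(-2))\ge d-3$ forces $\EE\cong\OO(d-2)\oplus\OO^{n-1}$, and \eqref{eq:L} holds again.

Thus the ruling of the scroll is the map given by $L$. It is equivariant and defined over $k$, and so $\EE$ and $\sigma$ are defined over $k$. The group $G$ acts on its base with a dense orbit and a rational fixed point, hence by translations of a coordinate $t$. The member of $L$ supported at $t=\infty$ on the base is invariant, so it is $x_0$. Therefore $L=T_{d-4}$. Every fibre over $t\ne\infty$ meets the open orbit, where $x_0\ne0$. Hence the map of bundles $\sigma$ vanishes at most at $\infty$, say to order $\epsilon$.

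The saturation of its image is $\OO(a)$. The quotient is $\bigoplus\OO(a_i)$, with $a_i\ge0$ and $\sum a_i=2-\epsilon$. The extension splits because $a-a_i\ge-1$. This gives the description of $V'$. The bounds on $f$ follow from $T_{d-4}f\subset V'\cdot V'$, and those on $Dy_i$ from $D(T_{a_i}y_i)\subset V'$. Finally, $V$ generates $k[G]$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We begin by constructing the actions.

\begin{lemma}\label{lem:existence}
Each variety in {\rm(a)--(e)} is an equivariant compactification of a vector group over $k$.
\end{lemma}

\begin{proof}
In (d), the vector group $R_{K/k}\Ga$ acts on $R_{K/k}\PP^1$. For the blow-ups, place the centre on the line at infinity, which the translations of $\mathbb{A}^2$ fix pointwise.

In the other cases, $V$ is spanned by $1$, the variables and the $f_i$, and we apply Lemma~\ref{lem:polynomials}. A space of polynomials of degree at most $4$ is translation invariant once it is closed under partial derivatives. This is visibly the case in (a), for the last quartic in (c), and in rows 1--9 of Table~\ref{tab:singular}. For (b) and the first two quartics in (c), it is the case after the following changes of variables, where $f$ is the last of the $f_i$:
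\begin{align*}
\yy&=\boldsymbol\eta-\tfrac12\nabla c, & f&=\xx\cdot\boldsymbol\eta+q-\tfrac12c;\\
\yy&=\boldsymbol\eta-t\nabla g, & f&=\xx\cdot\boldsymbol\eta+q-tg+\beta t^2;\\
y&=\eta-\tfrac43t^3, & f&=t\eta+q-\tfrac13t^4.
\end{align*}
Indeed, the gradient of $f$ with respect to $\xx$ becomes $\yy$ in the first two cases, and $\partial f/\partial t=y$ in the third.

In row 10, put $z=\zeta-2ty$, so that $f=t\zeta-t^2y$. In row 11, put $z=\zeta-\frac d{d-1}t^{d-1}$, so that $f=t\zeta-\frac1{d-1}t^d$. The translation $t\mapsto t+\tau$ sends $(z,f)$ to $(z-2\tau y,\ f+\tau z-\tau^2y)$ in row 10, and to $(z,f+\tau z)$ modulo $T_{d-2}$ in row 11. Translations of $y$ and $\zeta$ change $z$ and $f$ by elements of $T_2$. In row 12, translations preserve $f$ modulo $T_{d-2}$ because $p\mid d$.
\end{proof}

Together with Lemma~\ref{lem:cones}, this proves one direction of the theorem. For the other, Lemmas~\ref{lem:degree} and~\ref{lem:cones} allow us to assume for the rest of this section that \emph{$X$ is a $\Ga^n$-variety of degree $d\ge3$ with empty vertex}.

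\begin{lemma}\label{lem:cubic}
If $d=3$, then $X$ is as in {\rm(b)}.
\end{lemma}

\begin{proof}
The equation $F$ of $X$ is invariant, and hence so is $\partial_sF\ne0$. The function $\partial_sF/x_0^2$ is constant on $X$, which lies on no quadric. So we may assume that $\partial_sF=x_0^2$. Then $X=X(f)$ and $V'=\langle1,u\rangle$, where $f=f_2+f_3$ is the sum of a quadratic and a cubic form in $u$.

By \eqref{eq:split}, $D_v=v+v*u$ and $D_vf$ has degree at most $1$. The linear term of $[D_v,D_{v'}]=0$ shows that $*$ is associative. The quadratic and cubic terms of $D_vf$ give
\[
2f_2(u,v*u)=-3f_3(v,u,u),\qquad f_3(v*u,u,u)=0.
\]
By Lemma~\ref{lem:koszul},
\begin{equation}\label{eq:cubic}
2f_2(u*v,v')=-3f_3(u,v,v').
\end{equation}
A non-zero vector in the kernel of $f_2$ would therefore be a vertex of $X$, so $f_2$ is non-degenerate. By \eqref{eq:cubic} and associativity, the form
\[
f_2(v_1*v_2,v_3*v_4)=f_2(v_1*v_2*v_3,v_4)
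\]
is symmetric in its four arguments. On the diagonal it is $-\frac32f_3(u*u,u,u)=0$, so it is zero. Hence the span $M$ of all products is totally isotropic. Choose coordinates with $f_2=\xx\cdot\yy+q(\zz)$ and $M^\perp=\{\xx=0\}$. By \eqref{eq:cubic}, $f_3$ depends only on $\xx$.
\end{proof}

\begin{lemma}\label{lem:quartic}
If $d=4$, then $X$ is as in {\rm(a)} or {\rm(c)}.
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $s$.} We claim that $X$ lies on an invariant quadric $Q_1$ whose kernel contains a fixed vector $s\ne0$. If $G$ acts trivially on the pencil of quadrics containing $X$, take any fixed $s$. Then $\partial_s$ maps the pencil to $V^G=kx_0$, so it kills some $Q_1$. Otherwise the pencil has a basis $Q_1,Q_2$ such that $Q_1$ is invariant and the orbit of $Q_2$ is $Q_2+\kbar Q_1$. Then $\det(Q_2+\lambda Q_1)$ is independent of $\lambda$. So $Q_1$ has a non-zero kernel, and we take $s$ in it.

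In both cases, let $Q_2$ be a second generator of the pencil. Then $\partial_sQ_2$ is invariant and non-zero. So we may write $Q_2=x_0w_2-R$, where $Q_1$ and $R$ are quadratic forms in the elements of $V'$.

\emph{Step 2: coordinates.} Let $V_1\subset V'$ be the annihilator of the kernel of $Q_1$. It contains $x_0$, and $Q_1$ identifies it with its dual. Thus $x_0=\partial_{s_1}Q_1$ for a fixed vector $s_1\in V_1^*$. The kernel of $s_1$ is a submodule $\langle x_0,\xx\rangle$ containing $\lie V_1$, and $Q_1=x_0w_1-g(\xx)$ with $g$ non-degenerate. The tuple $\xx$ is not empty, since $Q_1$ is geometrically irreducible. Extending it by a basis of a complement of $V_1$ in $V'$, we obtain coordinates $u$ on $G$ with
\[
V'=\langle1,u,g\rangle,\qquad X=X(g,f),\qquad D_v=v+v*u+g(u)b_v.
\]
Here $f$ is a quadratic form in $u$ and $g$, and $\xx(b_v)=0$. Since $D_vg\in\langle1,\xx\rangle$, we have $g(u,v*u)=0$. Lemma~\ref{lem:koszul} now gives
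\begin{equation}\label{eq:translation}
\xx(u*v)=0.
\end{equation}
Thus $\lie$ acts on $\xx$ by translations, as in Sharoiko's theorem on quadrics \cite{Sha}. In particular, $D_vg=\partial_vg$ runs through all linear forms in $\xx$.

We are free to add elements of $V_1$ to the coordinates other than $\xx$. By completing squares, we can arrange that $u=(\xx,\yy,\zz)$, for a possibly empty tuple $\yy$ whose length is not yet determined, and that
\[
f=q(\zz)+\sum y_j\ell_j+h.
\]
Here $q$ is non-degenerate, the $\ell_j$ are linear forms in $(\xx,g)$, and $h$ is a quadratic form in $(\xx,g)$. The $\ell_j$ are linearly independent because the vertex is empty. By changing $\yy$, we can alter $h$ by any element of $\sum\ell_jV_1$.

\emph{Step 3: some $\ell_j$ involves $g$.} After a linear change of $\yy$, exactly one does. After a translation of $\xx$, it equals $g$. Call the corresponding variable $t$, and write $\xx=(\xx',\xx'')$, where $\xx'$ consists of the other $\ell_j$. Then we may assume that
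\[
f=q(\zz)+\xx'\cdot\yy+tg+h(\xx'').
\]
Modulo $V'$, we have $D_vf\equiv2q(\zz,D_v\zz)+\xx'\cdot D_v\yy+gD_vt+t\,\partial_vg$. A monomial $tx''_i$ can occur only in the last summand, and it does so for suitable $v$. It occurs in no element of $V'$. So $\xx''$ is empty, and $X$ is the first quartic in (c), with $\beta=0$.

\emph{Step 4: no $\ell_j$ involves $g$.} Now we may assume that
\[
f=f_2+\ell(\xx'')g+\gamma g^2,\qquad f_2=q(\zz)+\xx'\cdot\yy+h(\xx''),
\]
with $\ell$ linear and $\gamma\in k$. If $\ell=0$ and $\gamma=0$, we are in case (a). In general, the non-linear part of $D_vf$ is $\mu(v)g$ for a linear form $\mu$. By \eqref{eq:translation}, the cubic and quadratic terms of $D_vf$ give
\begin{align}
f_2(u,b_v)&=-2\gamma g(u,v),\label{eq:three}\\
2f_2(u,v*u)&=\theta_v(u),\quad\text{where }\theta_v=\mu(v)g-\partial_v(\ell g).\label{eq:two}
\end{align}
Both left-hand sides vanish for $u$ in the subspace $\{\xx'=0,\ \zz=0\}$.

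Suppose that $\gamma=0$ and $\ell\ne0$. On this subspace, \eqref{eq:two} says that $\ell\,\partial_vg=(\mu(v)-\ell(v))g$ for all $v$. So $\xx''$ is a single variable $t$, and $t^2$ occurs in $g$. Completing the square and rescaling, we may assume that $g=t^2+g'(\xx')$ and $\ell=t$. The same identity then gives $\mu=t+2t=3t$. Let $v'$ be the unit vector in the $t$-direction, and let $u$ satisfy $t(u)=0$. We have $\theta_u(u,v')=-g'(u)$ and $\theta_{v'}=2g'$. As $f_2(\cdot,v')$ is a multiple of $t$, \eqref{eq:translation} and Lemma~\ref{lem:koszul} yield
\[
0=2f_2(u*u,v')=-4g'(u).
\]
Since $g$ is non-degenerate, $\xx'$ is empty, and $X$ is the last quartic in (c).

Suppose that $\gamma\ne0$. By \eqref{eq:three}, $\xx''$ is empty, so $f=\xx\cdot\yy+q(\zz)+\gamma g^2$. If $\xx$ is a single variable, rescaling gives the second quartic in (c). Assume that $\xx$ has length at least $2$. As $f_2$ is non-degenerate, we can define an endomorphism $N$ and a vector $m$ by $f_2(Nu,v)=g(u,v)$ and $f_2(m,v)=\mu(v)$. The image of $N$ is $\{\xx=0,\ \zz=0\}$. From \eqref{eq:three}, \eqref{eq:two} and Lemma~\ref{lem:koszul}, we get
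\[
b_v=-2\gamma Nv,\qquad 2\,u*v=\mu(u)Nv+\mu(v)Nu-g(u,v)m.
\]
By \eqref{eq:translation}, $\xx(m)=0$. Hence $N^2$, $Nm$ and $\mu\circ N$ vanish, and
\[
v'*(v*u)=-\tfrac14\mu(m)g(u,v)Nv'.
\]
The linear term of $[D_v,D_{v'}]=0$ says that
\[
v'*(v*u)+2g(u,v)b_{v'}=-\tfrac14\bigl(\mu(m)+16\gamma\bigr)g(u,v)Nv'
\]
is symmetric in $v$ and $v'$. As $N$ has rank at least $2$, this forces $\mu(m)=-16\gamma$. But $\mu(m)=f_2(m)=q(\zz(m))$, so $q$ represents $-\gamma$ over $k$. Write $q=-\gamma z_1^2+q'(z_2,\dots)$, and replace the coordinate $z_1$ by $t=2\gamma(g-z_1)$. Then
\[
f=\xx\cdot\yy+q'+tg-t^2/(4\gamma),
\]
and $X$ is the first quartic in (c).
\end{proof}

We turn to $d\ge5$, first under a rationality assumption that will be removed afterwards.

\begin{lemma}\label{lem:singular}
If $d\ge5$ and $G$ fixes a singular $k$-point of $X$, then $X$ is quadratic or belongs to Table~\ref{tab:singular}. In the quadratic cases obtained here, $X_\kbar$ belongs to Table~\ref{tab:quadratic}.
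\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:projection}. In case (S), rename the variables with $a_i=0$ as $z_1,\dots,z_r$. In both cases $f$ has degree at most one in $\zz$. Let $\ell_j$ be the coefficient of $z_j$, without its constant term. The $\ell_j$ are linearly independent because the vertex is empty. We may add to $z_j$ any element of $V'$ not involving $\zz$; we say that the corresponding multiples of $\ell_j$ in $f$ are \emph{absorbed}.

\emph{Case (V).} For $r=2$, the form $c$ is absorbed and $f=tz_1+yz_2$. For $r=1$, we get $f=tz$ or $f=tz+y^3$ (row 5). For $r=0$, we get row 4.

\emph{Case (S) with $\epsilon=0$ and $a_1=a_2=1$.} Since $f\notin V'$, we have $d\le6$. If $d=6$, then $r=0$ and $f$ is a quadratic form in $y_1,y_2$, so $X$ is quadratic. If $d=5$, then $r\le2$, and after absorbing,
\[
f=\sum_{j\le r}y_jz_j+q_0+tq_1,
\]
with quadratic forms $q_0,q_1$ in the $y_j$ with $r<j\le2$. Every element of $\lie$ maps $y_1,y_2$ to $\langle1,y_1,y_2\rangle$. Let $D\in\lie$ have the value $\partial/\partial t$ at the origin. For all $D'\in\lie$, the function $D'Dy_i=DD'y_i$ vanishes at the origin. Therefore $Dy_i=0$, and $Df=q_1+\sum y_jDz_j$. As this lies in $V'$, we get $q_1=0$, and $X$ is quadratic.

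In the remaining cases there is at most one variable $y$ with $a_i>0$, say $a_1>0$. Nilpotency of $D\in\lie$ then gives $Dy\in T_{a-a_1}$. We fix $D_1\in\lie$ with $D_1t=1$.

\emph{Case (S) with $\epsilon=0$ and $a_1=2$.} We have $Dy\in T_{d-6}$, and $Dy\ne0$ for some $D$. Hence $d\ge6$. Modulo $V'$, the polynomial $f$ is $\phi(t)y^2$ with $\phi\in T_{8-d}$, plus possibly a term $yz$ if $d=6$. If this term is present, then $\phi y^2$ is absorbed and we get row 8. Otherwise the coefficient $\phi'$ of $y^2$ in $D_1f$ vanishes, so $f=y^2$. We get row 9, or row 4 with $c=t^2y$.

\emph{Case (S) with $\epsilon=1$ and $a_1=1$.} Here
\[
f=\phi(t)y^2+\alpha t^2y+\beta t^{d-2}+\sum z_j\ell_j,\qquad\phi\in T_{6-d},
\]
with $\ell_j\in\langle t,y\rangle$ if $d=5$ and $\ell_j\in\langle t\rangle$ otherwise. If $r=2$, absorbing gives $f=yz_1+tz_2$. If $r=1$ and $\ell_1\notin\langle t\rangle$, we may take $\ell_1$ as the coordinate $y$. Absorbing and rescaling give $f=yz$ or $f=yz+t^3$ (row 3).

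Otherwise all $\ell_j$ lie in $\langle t\rangle$. As before, the coefficient of $y^2$ in $D_1f$ shows that $\phi$ is constant. If $\phi=0$, then $f\in tV'$, so $yf\in(ty)V'$ and $y\in L$, which is false. So we may take $\phi=1$, and $d\le6$. For $r=1$ we obtain $f=y^2+tz$, which is quadratic for $d=5$ and gives row 7 for $d=6$.

Let $r=0$. If $d=6$, adding a multiple of $t^2$ to $y$ removes $\alpha$. We get row 6, or row 4 with $c=t^3$. If $d=5$, then $(\alpha,\beta)\ne(0,0)$, since the Veronese surface has degree $4$. For $\alpha\ne0$, adding a multiple of $t$ to $y$ removes $\beta$, and rescaling gives row 1. For $\alpha=0$, the substitution $(t,y)\mapsto(\beta t,\beta^2y)$ gives row 2.

\emph{Case (S) with $\epsilon=2$.} Here $f=\alpha t^d+\beta t^{d-1}+\sum z_j\ell_j$ with $\ell_j\in\langle t,t^2\rangle$. For $r=2$, absorbing gives row 10. For $r=1$, nilpotency gives $D_1z\in T_{d-2}$. The coefficient $\ell_1'$ of $z$ in $D_1f$ must be constant, so we may take $\ell_1=t$ and $\beta=0$. For $r\le1$ we have $\alpha\ne0$, since otherwise $t^{d-3}\in L$. We take $\alpha=1$.

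If $r=0$, then $D_1f\in T_{d-2}$ means that $p\mid d$, and we get row 12. If $r=1$, then $D_1f\in V'$ shows that $t^{d-2}$ has coefficient $-d$ in $\psi=D_1z$. Suppose that $p\mid d-1$. Then $t^{d-1-p}$ has coefficient $-(p-1)!\ne0$ in $D_1^pz=\psi^{(p-1)}$. This is impossible, since $D^p=0$ for every invariant derivation $D$ of $\Ga^n$. So we get row 11.

Over $\kbar$, diagonalising the forms in $y_1,y_2$ and renaming variables turns the quadratic cases above into the entries of Table~\ref{tab:quadratic} that are given by polynomials.
\end{proof}

\begin{lemma}\label{lem:tables}
The varieties in both tables are arithmetically Cohen--Macaulay of the stated degree. Over $\kbar$, the singularities are as stated in Table~\ref{tab:singular}. In rows 10--12, the singular locus has exactly one component of codimension one. It is a linear space, along which a general curve section has a node or a cusp.
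\end{lemma}

\begin{proof}
We work over $\kbar$. The named varieties in Table~\ref{tab:quadratic} are classical.

Each of the other quintics satisfies the Pl\"ucker relations
\begin{equation}\label{eq:pluecker}
x_0\mathbf{w}=\mathbf{a}\times\mathbf{b},\qquad\mathbf{a}\cdot\mathbf{w}=\mathbf{b}\cdot\mathbf{w}=0,
\end{equation}
where $\mathbf{w}=(w_1,w_2,w_3)$ are the coordinates corresponding to the $f_i$. Here $\mathbf{a}$ is $(y,-t,0)$ or $(y_2,-y_1,0)$, and $\mathbf{b}=(b_1,b_2,-t)$ for linear forms $b_1,b_2$. In rows 1, 2 and 3, the pair $(b_1,b_2)$ is $(w_2,y)$, $(w_1,y)$ and $(w_1,z)$, respectively. In every case the scheme \eqref{eq:pluecker} meets $\{x_0=0\}$ in dimension $n-1$. By \cite{BE} it is arithmetically Gorenstein of degree $5$, so it equals the closure of the graph.

In rows 1--3, we have $t=0$ on $\{x_0=0\}$. The Jacobian matrix of \eqref{eq:pluecker} has rank $3$ there unless $y=w_1=w_2=0$. In row 3, the chart $z=1$ is $\{x_0w_1=t^2\}\times\mathbb{A}^1$. In rows 1 and 2, eliminate $x_0$ and $t$ in the chart $w_3=1$, and put $v=w_1-w_2^2$. This leaves
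\[
v(y-w_2^2)=w_2^4\qquad\text{and}\qquad v(y-w_2v-2w_2^3)=w_2^5,
\]
respectively.

Write $f$ for the last of the $f_i$. The sextics $X(t^2,ty,y^2,f)$ are the hypersurfaces $\sigma w=f$ in the weighted projective space in which $\sigma,t,y$ have weight $1$ and $\zz,w$ have weight $2$, embedded by $\OO(2)$. Rows 6 and 7 are the hypersurfaces $\sigma w=f$ where $\sigma,t,y,z,w$ have weights $1,1,2,3,3$, embedded by $\OO(3)$. In rows 4--7, the locus $\sigma=t=y=0$ consists of quotient singularities of transversal type $\frac12(1,1)$ or $\frac13(1,2)$. The only other singularity is an $\bA_1$ or $\bA_2$ point in row 4, at a double or triple root of $c$. The variety $X(t^2,ty_1,ty_2,y_1y_2)$ is a hyperplane section of $\PP^2\times\PP^2$, and row 8 is $\PP^1\times\PP(1,1,2)$. Row 9 consists of the toric surfaces of the reflexive polygons spanned by $(0,0)$, $(d-4,0)$, $(2,1)$, $(0,2)$, whose only singular vertex is $(0,2)$.

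In rows 10--12, solving the equations of general hyperplanes for $y$ and $z$ shows that a general curve section is the image of $\PP^1$ under a system $\phi T_{d-2}+\kbar\psi\subset T_d$. Here $\phi\in T_2$ and $\psi\in T_d$ have no common zero as binary forms. This is a linearly normal curve of degree $d$ and arithmetic genus one, whose node or cusp is the image of $\{\phi=0\}$. It is arithmetically Cohen--Macaulay, hence so is the variety. As the curve has just one singular point, the divisorial part of the singular locus has degree one.
\end{proof}

\begin{lemma}\label{lem:descent}
If $X_\kbar$ is singular and not quadratic, and $d\ge5$, then $G$ fixes a singular $k$-point of $X$.
\end{lemma}

\begin{proof}
Over $\kbar$ there is a fixed singular point $P$, so Lemma~\ref{lem:singular} puts $X_\kbar$ into Table~\ref{tab:singular}. By Lemma~\ref{lem:tables}, the singular locus has a component $\Sigma$ that is a linear space and is stable under $\Aut(\kbar/k)$. For type $2\bA_1$, note that only one of the singular points lies on both components of the boundary $\{x_0=0\}$. It suffices to show that $\Sigma$ is defined over $k$, since it then contains a fixed $k$-point. This is clear if $k$ is perfect.

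Let $p\ge5$, and let $J\subset X$ be the non-smooth locus, with the scheme structure given by the Jacobian ideal. Let $\Sigma_0$ be the reduced component of $J$ below $\Sigma$. The multiplicity of $(\Sigma_0)_\kbar$ along $\Sigma$ is a power of $p$, and it is at most the multiplicity of $J_\kbar$. The latter is $m$ for transversal type $\bA_m$ with $p\nmid m+1$. In rows 10--12 it is at most $2$, the Tjurina number of a cusp. Hence $(\Sigma_0)_\kbar=\Sigma$, except possibly in row 2 for $p=5$.

In row 2, $V'=\langle1,t,y,t^2,ty\rangle$ and $f=y^2+t^3$. We saw that every $D\in\lie_\kbar$ has the form $\tau\,\partial/\partial t+(\alpha+\beta t)\,\partial/\partial y$. If $\beta=0$ for all $D$, then $V'$ is the subspace of $V_\kbar$ killed by all products of three elements of $\lie$. Otherwise it is the subspace killed by all products of four, since $D^4f=6\tau^2\beta^2$. So $V'$, and with it $P$, is defined over $k$.
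\end{proof}

Over $\mathbb{C}$, the remaining smooth case is contained in \cite{FM}. We give an argument that is valid in our generality; the part on hyperplane sections follows Fujita's approach to the classification of del Pezzo manifolds.

\begin{lemma}\label{lem:smooth}
If $X$ is smooth and $d\ge5$, then either $X$ is as in {\rm(d)}, or $X_\kbar$ is quadratic and is one of the named varieties in Table~\ref{tab:quadratic}.
\end{lemma}

\begin{proof}
The forms with a $k$-point of $(\PP^1)^3$ and of the smooth del Pezzo surfaces of degree at least $7$ are the varieties in (d). So we may assume $k=\kbar$. Elliptic curves and smooth del Pezzo surfaces of degree $5$ or $6$ have no non-trivial $\Ga$-action. Let $n\ge3$.

Suppose that $d=5$. By \cite{BE}, the ideal of $X$ is generated by the Pfaffians of an alternating $5\times5$ matrix of linear forms. These forms span $V$, as the vertex is empty. So $X$ is the section of $\Gr(2,W)$, with $\dim W=5$, by a space $\NN$ of alternating forms of dimension $6-n$. Every non-zero form in $\NN$ has rank $4$, since a form of rank $2$ defines a divisor that is singular along a plane. If $n\ge4$, Kronecker's normal form shows that $\NN$ is spanned by the first $6-n$ of the forms $p_{14}+p_{25}$, $p_{24}+p_{35}$, in suitable Pl\"ucker coordinates. The chart $p_{45}=1$ of $\Gr(2,5)$ is the graph of the $2\times2$ minors of the matrix $(p_{i4},p_{i5})_{i\le3}$. Hence $X$ is quadratic.

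If $n=3$, we identify $W$ with the space of quadrics containing $X$. A point of $X$ corresponds to the pencil of quadrics singular at it, so $G$ acts faithfully on $W$ and preserves $\NN$. Two independent forms in $\NN$ cannot have the same kernel, since their pencil would contain a form of rank $2$. If $\omega\wedge\omega'=0$, then $\omega+\omega'$ and $\omega-\omega'$ have the same square. It follows that the kernel of $S^2\NN\to\bigwedge^4W^*\cong W$ contains no non-zero product $\omega\omega'$. The products form a hypersurface in $\PP^5$, so this kernel has dimension at most one, and the map is surjective. Thus $G$ acts faithfully on $\NN$. This is impossible, because a three-dimensional connected unipotent subgroup of $\GL_3$ is not commutative.

Suppose that $d\ge6$ and $n=3$. In every characteristic, a smooth del Pezzo threefold of degree at least $6$ is the flag variety of $\PGL_3$, $(\PP^1)^3$, $\Bl_1\PP^3$ or $\PP^3$; see \cite{Fuj90}, \cite{Meg} and \cite[\S2.5]{Tan}. The first is excluded because $\PGL_3$ does not contain $\Ga^3$. The last two are quadratic.

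Finally, we show that a smooth del Pezzo variety $X$ with $d\ge6$ and $n\ge4$ is $\PP^2\times\PP^2$, which is quadratic. Let $n=4$ and let $Z$ be a smooth hyperplane section. Since $H^i(Z,-jH)=0$ for $i=1,2$ and $j>0$, we have $\Pic X\cong\Pic Z$ by \cite[Expos\'e~XII]{SGA2}. If $Z=\PP^3$, then $H$ is divisible by $2$, contradicting $H^4=8$. Otherwise $H=\sum M_i$, where the $M_i|_Z$ define the projections of $Z$ to three lines, to two planes, or to $\PP^3$ and $\PP^2$.

We have $H^1(Z,M_i-jH)=0$ for $j\ge1$. Descending induction on $j$ gives $H^1(X,M_i-H)=0$, so the sections of $M_i$ extend to $X$. Their base loci miss $Z$ and are therefore finite, hence empty for the pencils and nets. In the first case we get a finite morphism $X\to(\PP^1)^3$, which is absurd. In the second we get a finite morphism $X\to\PP^2\times\PP^2$ of degree one, which is an isomorphism. In the third, the relations $M_2^3=0$ and $M_1^3H=M_1^2M_2H=M_1M_2^2H=1$ give $M_1^4=1$ and $M_1^3M_2=0$. This is impossible, as $M_1$ is nef and big and $M_2$ moves. For $n=5$, the same argument would give a finite morphism $X\to\PP^2\times\PP^2$. By taking hyperplane sections, $n\ge5$ is excluded.
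\end{proof}

We can now conclude. For $d\le4$, apply Lemmas~\ref{lem:cubic} and~\ref{lem:quartic}. Let $d\ge5$. If $X_\kbar$ is quadratic, then so is $X$, by Lemma~\ref{lem:quadratic}. If not, then $X$ is as in (d) by Lemma~\ref{lem:smooth}, or as in (e) by Lemmas~\ref{lem:descent} and~\ref{lem:singular}.

It remains to see that Table~\ref{tab:quadratic} is complete, which also gives the bound $d\le8$ in (a). Let $X$ be quadratic over $\kbar$. The span of its quadratic forms is the second fundamental form at a general point, so it is an invariant of $X$. The last column of the table therefore shows that the sixteen entries are distinct. By Lemmas~\ref{lem:singular} and~\ref{lem:smooth}, we only have to consider the possibility that $X$ is also one of the varieties in (d) or (e). On a quadratic variety, no hyperplane section has multiplicity at least $3$ at a general point. This leaves rows 1, 2, 3 and 5. In rows 1 and 2, the second fundamental form would make $X$ the Veronese surface, which has the wrong degree. In rows 3 and 5, it would make $X$ an entry of Table~\ref{tab:quadratic}. The theorem follows.

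\section{A quartic fivefold, and small characteristics}\label{sec:example}

Consider the quartic del Pezzo fivefold $X\subset\PP^7$ defined by
\[
Q_1=x_0w_1-x_1^2-x_2^2,\qquad Q_2=x_0w_2-x_1y_1-x_2y_2-z^2-w_1^2.
\]
Its open subset $\{x_0\ne0\}$ is $\mathbb{A}^5$. We claim that $X$ is a $\Ga^5$-variety over $k$ if and only if $-1$ is a square in $k$.

If $-1$ is a square, the substitution at the end of the proof of Lemma~\ref{lem:quartic} turns $X$ into the first quartic in (c). Conversely, suppose that $X$ is in our list. The only singular member of its pencil is $Q_1$, which has rank $4$. All quadrics containing a proper cone or a quadratic quartic are singular, and the last two quartics in (c) lie on a quadric of rank $3$. So $X$ is the first quartic in (c), with $\xx$ of length $2$ and $\zz$ empty. In those coordinates, the whole pencil vanishes on the four-dimensional subspace $\{x_0=t=0,\ \xx=0\}$. Thus $Q_2$ is hyperbolic, and so $z^2+w_1^2$ is isotropic. This proves the claim. In particular, $X$ falls under \cite{CLT} over $\QQ(\sqrt{-1})$, but not over $\QQ$.

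Lastly, the restriction on the characteristic cannot be dropped. For $p=3$, the space $\langle1,t,y,y^2+t^3\rangle$ is translation invariant. So the normal cubic surface $X(y^2+t^3)$, of type $\mathbf{E}_6$, is a $\Ga^2$-variety, whereas the only cubic surface in the theorem is $X(xy+x^3)$, which is singular along a line. For $p=2$, the del Pezzo surface $w^2=x_0^3y+t^4$ in $\PP(1,1,1,2)$ has degree $2$, and
\[
(a,b)\cdot(x_0:t:y:w)=\bigl(x_0:t+ax_0:y+(a^4+b^2)x_0:w+bx_0^2\bigr)
\]
makes it a $\Ga^2$-variety.

\end{document}
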